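\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\Pp{{\mathcal P}}
\def\inw{\operatorname{in}_w}

\begin{document}
\setcounter{tocdepth}{2}
\title[Binomial sections and Abhyankar semivaluations]
{BINOMIAL SECTIONS AND APPROXIMATION BY ABHYANKAR SEMIVALUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A18, 14B05, 14M25}

\begin{abstract}
Let $\nu$ be a rational valuation of a complete equicharacteristic noetherian
local domain. A theorem of Teissier states that $\nu$ is approximated, with
eventual equality of values, by Abhyankar semivaluations whose semigroups are
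finitely generated subsemigroups of the semigroup of $\nu$. We give a short
proof of the approximation, by cutting a birational model with explicit
binomials. We also show that the assertion about semigroups is false: finite
generation and inclusion can each fail in dimension two. Finite generation is
recovered if only the inequalities between values are to be preserved.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(R,m)$ is a complete equicharacteristic noetherian local domain
which is not a field, and $k\subset R$ is a coefficient field. We fix a
\emph{rational} valuation $\nu$ of its field of fractions: the valuation ring
$R_\nu$ dominates $R$ and has residue field $k$. We write $\Phi$ for the value
group, $r$ for the dimension of $\Phi_\Q=\Phi\otimes\Q$, and $\Gamma$ for the
semigroup $\nu(R\setminus\{0\})$.

A \emph{semivaluation} of $R$ is a valuation dominating a quotient $R/K$ by a
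prime ideal, its \emph{kernel}. We view it as a function on $R$, equal to
$\infty$ on $K$. As in \cite{Te2}, it is called \emph{Abhyankar} if its rational
rank is $\dim R/K$.

Teissier's toric approach to local uniformization seeks to reduce rational
valuations to the Abhyankar case, which he treated in \cite{Te1}. The main
result of \cite{Te2} (Theorem 4.7, read with Proposition 4.1) asserts that there
are Abhyankar semivaluations $\nu_n$, with kernels $K_n$ and semigroups
$\Gamma_n$, such that:
\begin{enumerate}[(a)]
\item $\dim R/K_n=r$, and the ideals $K_n$ tend to zero $m$-adically;
\item for each $x\in R$, one has $\nu_n(x)=\nu(x)$ for large $n$;
\item each $\Gamma_n$ is generated by finitely many of the minimal generators of
$\Gamma$, and the $\Gamma_n$ increase to $\Gamma$.
\end{enumerate}
This approximation is taken up in \cite[Section 5]{Te4}. For non-Abhyankar
valuations it is also part of a conjecture in \cite[Section 1]{Te3}.

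\emph{The statement cannot be proved in this form, because {\rm (b)} and
{\rm (c)} are incompatible in general.} Section \ref{examples} gives two
counterexamples, both with $k=\C$, $\dim R=2$ and $\nu$ of rank one. In the
first, (b) prevents $\Gamma_n$ from being finitely generated. In the second,
where $\nu$ is not Abhyankar, (b) prevents $\Gamma_n$ from being contained in
$\Gamma$. The second example also disproves the conjecture just mentioned.

Theorem \ref{main}, at the end of the paper, is the corrected statement. It gives
(a) and (b) for every $R$ and $\nu$, in any rank and any characteristic. In
place of (c), each finitely generated subsemigroup of $\Gamma$ lies in
$\Gamma_n$ for large $n$, and $\Gamma_n$ is finitely generated when $r=1$. For
any $r$, the theorem also represents $\nu$ as a limit of Abhyankar
semivaluations with finitely generated semigroups, in the weaker sense that each
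inequality between values is eventually respected. Remark \ref{compare} lists the
remaining differences with \cite{Te2}, which concern uniformity, value groups
and residue fields.

The argument of \cite{Te2} presents $R$ as a quotient of a power series ring in
infinitely many variables, analyzes the equations, and truncates them. We need
no equations for $R$. Given finitely many elements, we make them monomials, up
to units, in the first $r$ members of a system of parameters of a birational
model. The model may be singular, and Abhyankar's inequality is enough to
produce it. We then set the other parameters equal to fractional powers of the
first one. Finally, noetherianity reduces (b) to countably many elements of $R$.

The closest earlier results outside \cite{Te2} concern algebraic function fields.
For these, Kuhlmann and Prestel \cite{KP} in characteristic zero, and Kuhlmann
\cite[Theorem 1]{Ku} in general, used model theory to replace a place by an
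Abhyankar place with the same values on a finite set. Monomial transformations
adapted to a valuation go back to Zariski and are central in \cite{Te1}.
Proposition \ref{param} is a local analogue of the fact that a tropical
compactification meets the toric boundary in the expected dimension \cite{Tev}.
The idea of controlling the kernels by Chevalley's theorem comes from
\cite{Te2}, but no result of that paper is used.

\section{Systems of parameters and binomial sections}\label{construction}

\subsection{The classical results which we use}
Besides Cohen's structure theorem and the existence and extension of valuations,
the proof uses four facts.
\begin{enumerate}
\item[(A)] (\cite[Theorem 1]{Ab}.) Let $A$ be a noetherian local domain. A
valuation of its field of fractions which dominates $A$ has rational rank at
most $\dim A$. In case of equality, its group is finitely generated and its
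residue field is finite over that of $A$.
\item[(C)] (\cite[Lemma 7]{Ch}.) A decreasing sequence of ideals of $R$ with
zero intersection is eventually contained in any given power of $m$.
\item[(D)] (\cite[Theorems 15.6 and 29.4]{Ma}.) Let $A\subset A'$ be a local
inclusion of noetherian local domains with the same residue field. If $A$ is
complete and $A'$ is essentially of finite type over $A$, then
$\dim A'=\dim A+\operatorname{tr.deg}_AA'$.
\item[(E)] (\cite{El}; see also \cite[Theorem 6.1.31]{GR}.) Given finitely many
non-negative elements of a finitely generated totally ordered abelian group,
there is a basis of positive elements in which their coordinates are all
non-negative.
\end{enumerate}

\subsection{Monomials in part of a system of parameters}
In the rest of this section, $F$ is a finite subset of $R\setminus\{0\}$ which
contains $1$ and a set of generators of $m$, and whose values span $\Phi_\Q$.
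Every finite subset of $R\setminus\{0\}$ lies in such a set.

\begin{proposition}\label{param}
There is a local ring $R'$, essentially of finite type over $R$ and dominated by
$R_\nu$, with a system of parameters $z_1,\dots,z_d$ such that:
\begin{enumerate}
\item $\nu(z_1),\dots,\nu(z_r)$ is a basis of $\Phi_\Q$;
\item if $f,g\in F$ and $\nu(f)\geq\nu(g)$, then $f/g$ is a unit of $R'$ times a
monomial in $z_1,\dots,z_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the multiplicative group generated by $F$. Let $G_0$ and $G_+$ be the
sets of its elements of value zero and of positive value. The group $G_0$ is
finitely generated, so $R[G_0]$ is noetherian, and $G/G_0\simeq\nu(G)$ has rank
$r$. Put
\[
A=R[G_0,G_+]\subset R_\nu,\qquad \mathfrak a=\sum_{g\in G_+}Rg .
\]
Then $\mathfrak a$ is an ideal of $A$, and $A=R[G_0]+\mathfrak a$.

Choose a finite set $H\subset G_+$ whose $R$-linear span contains generators of
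the ideal $\mathfrak a\cap R[G_0]$. Add to $H$ the quotients $f/g$ of positive
value with $f,g\in F$. By (E), there are $z_1,\dots,z_r\in G_+$ whose values
form a basis of $\nu(G)$, and such that every element of $H$ is an element of
$G_0$ times a non-constant monomial in the $z_i$. Put
$A_1=R[G_0,z_1,\dots,z_r]$. Both maps
\[
R[G_0]\longrightarrow A_1/(z_1,\dots,z_r)\longrightarrow A/\mathfrak a
\]
are surjective, and the first one kills the kernel of the composite. So the
second one is an isomorphism.

Consequently, every prime $\mathfrak p\supset(z_1,\dots,z_r)$ of $A_1$ is the
contraction of a prime $\mathfrak P\supset\mathfrak a$ of $A$. Take a valuation
of $\operatorname{Frac}R$ dominating $A_{\mathfrak P}$. It is zero on $G_0$ and
positive on $G_+$, so its group contains a copy of $G/G_0$. It also dominates
$(A_1)_{\mathfrak p}$, so $\mathfrak p$ has height at least $r$ by (A).

Let $R'$ be the localization of $A_1$ at the center of $\nu$. We have just seen
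that $(z_1,\dots,z_r)R'$ has height at least $r$. Hence $z_1,\dots,z_r$ is part
of a system of parameters of $R'$.
\end{proof}

\subsection{Cutting by binomials}

\begin{proposition}\label{cut}
Let $D\geq1$ and $1\leq e\leq r$ be integers. There is an Abhyankar
semivaluation $\mu$ of $R$, with values in $\Phi_\Q$ and kernel $K$, such that:
\begin{enumerate}
\item $\mu$ is finite on $F$, and for $f,g\in F$ one has $\mu(f)\leq\mu(g)$ if
and only if $\nu(f)\leq\nu(g)$;
\item if $e=r$, then $\mu=\nu$ on $F$;
\item $\dim R/K=e$ and $K\subset m^D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R'$ as in Proposition \ref{param}. Its residue field is $k$, because $\nu$
is rational. Let $T$ be a $d$-dimensional quotient of $\widehat{R'}$ by a
minimal prime. Non-zero elements of $R'$ are not zero divisors in
$\widehat{R'}$, so $R'\subset T$. By Cohen's theorem, $T$ is a finite extension
of the power series ring $S=k[[z_1,\dots,z_d]]$.

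For an integer $N\geq2$, let $\mathfrak q$ be the kernel of the substitution
\[
\sigma\colon S\to k[[z_1^{1/N^d},z_2,\dots,z_e]],\qquad
\sigma(z_j)=\begin{cases}z_j&\text{if }j\leq e,\\
z_1^{1+N^{-j}}&\text{if }j>e.\end{cases}
\]
Let $\mathfrak Q$ be a prime of $T$ lying over $\mathfrak q$. Give the target of
$\sigma$ the monomial valuation for which $z_j$ has value $\nu(z_j)$ for
$j\leq e$. Restrict it to $S/\mathfrak q$ and extend it to the field of
fractions of $T/\mathfrak Q$. The extension has values in $\Phi_\Q$ and rational
rank $e$. It dominates $T/\mathfrak Q$, since this ring is local and finite over
$S/\mathfrak q$. Call $\mu$ the resulting semivaluation of $T$, and also its
restriction to $R$, whose kernel is $K=\mathfrak Q\cap R$.

\smallskip
\emph{The values.} Units of $R'$ have $\mu$-value zero. Each $\mu(z_j)$ is
positive and finite, and equals $\nu(z_j)$ for $j\leq e$. Since $1\in F$,
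Proposition \ref{param} gives (1) and (2). The exponents of the monomials
attached to the elements of $F$ span $\Q^r$, so $\mu$ still has rational rank
$e$ on $R/K$.

\smallskip
\emph{The dimension.} The ideal $\mathfrak Q\cap R'$ contains the binomials
$z_j^{N^j}-z_1^{N^j+1}$ for $j>e$. Hence the maximal ideal of
$R'/(\mathfrak Q\cap R')$ is the radical of $(z_1,\dots,z_e)$. By (A) and (D),
\[
e\leq\dim R/K\leq\dim R'/(\mathfrak Q\cap R')\leq e .
\]
So $\dim R/K=e$ and $\mu$ is Abhyankar.

\smallskip
\emph{The kernel.} We show that $K\subset m^D$ if $N$ is large. Suppose that two
distinct monomials $z^a,z^b$ have the same image under $\sigma$. Then
$a_j\neq b_j$ for some $j>e$, and $\sum_{j>e}(a_j-b_j)N^{-j}$ is an integer. So
$N$ divides $a_j-b_j$ for the last index $j$ with $a_j\neq b_j$, and one of the
two monomials has degree at least $N$. Since $\sigma$ multiplies degrees by a
factor between $1$ and $2$, both have degree at least $N/2$. Thus every element
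of $\mathfrak q$ has order at least $N/2$.

Let $h=[\operatorname{Frac}T:\operatorname{Frac}S]$. Extend the order valuation
of $S$ to an algebraic closure of $\operatorname{Frac}S$, and compose it with
the embeddings of $\operatorname{Frac}T$, repeated according to the inseparable
degree. This gives real valuations $v_1,\dots,v_h$, non-negative on $T$ and
independent of $N$, such that
\[
\operatorname{ord}(\operatorname{Norm}x)=v_1(x)+\dots+v_h(x).
\]
Let $x\in K$. As $S$ is normal, the minimal polynomial of $x$ has coefficients in
$S$. Its constant term lies in $xT\cap S\subset\mathfrak q$, and
$\operatorname{Norm}x$ is a power of that term up to sign. Therefore
$v_i(x)\geq N/(2h)$ for some $i$. By (C), for large $N$ each of the $h$ ideals
$\{x\in R\mid v_i(x)\geq N/(2h)\}$ is contained in $m^D$.
\end{proof}

\section{Two examples in which the semigroups cannot be prescribed}
\label{examples}

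This section shows that (c) must be abandoned. It is not used in the proof of
Theorem \ref{main}. Semivaluations here take their values in any ordered group
containing $\Phi$.

\subsection{Failure of finite generation}
Abhyankar valuations whose semigroup is not finitely generated are known
\cite{Cu}, and the semigroup below is a standard example in the theory of
Okounkov bodies \cite[Section 1]{LM}. The point here is that three values
determine the valuation.

Let $E$ be a smooth complex plane cubic, with a flex as origin, and let $p\in E$
be a point of infinite order. Choose homogeneous coordinates $x,y,z$ which
vanish on $E$ at $p$ to orders $0,1,2$. Let $R=\prod_{n\geq0}R_n$ be the
completed homogeneous coordinate ring of $E$. For $0\neq f_n\in R_n$, let
$o(f_n)$ be the order of $f_n/x^n$ at $p$, and put
\[
\nu\Big(\sum f_n\Big)=\min_{f_n\neq0}\big(n+o(f_n)\sqrt2\big).
\]
Expansion in the local parameter $s=y/x$ embeds $R$ in $\C[[x,s]]$, and $\nu$ is
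induced by the monomial valuation with weights $1,\sqrt2$. So $\nu$ is a
rational valuation.

For $n\geq1$, B\'ezout's theorem gives $o(f_n)\leq3n$. Equality would imply
$3np=0$ in $E$, so it does not occur. Since $\dim_\C R_n=3n$, all the orders
$0,\dots,3n-1$ occur. Thus
\[
\Gamma=\{0\}\cup\{n+j\sqrt2\mid n,j\in\N,\ j<3n\}.
\]
The ratios $j/n$ approach $3$ without reaching it, so $\Gamma$ is not finitely
generated.

\begin{proposition}\label{cubic}
A semivaluation $\mu$ of $R$ which agrees with $\nu$ on $x,y,z$ is equal to
$\nu$. In particular, its semigroup is not finitely generated.
\end{proposition}

\begin{proof}
Extend $\mu$ to $R[1/x]$. This ring contains the affine coordinate ring
$\C[y/x,z/x]$ of $E$, in which $y/x$ and $z/x$ generate the ideal of $p$. Both
have positive value, so functions which do not vanish at $p$ have value zero. As
$y/x$ is a local parameter of value $\sqrt2$, we get
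$\mu(f_n)=n+o(f_n)\sqrt2$. These values are distinct for distinct $n$, so
$\mu=\nu$ on finite sums $\sum f_n$. Both are at least $N$ on $m^N$ for every
$N$, so they agree on $R$.
\end{proof}

\subsection{Failure of the inclusion}
We start from a valuation of $S=\C[[x,y]]$ given by key polynomials. Assign the
values $4,5,\beta_1,\beta_2,\dots$ to $x,y,Q_1,Q_2,\dots$, where
\[
\beta_1=20+\tfrac12,\qquad\beta_{i+1}=2\beta_i+2^{-i-1}.
\]
A \emph{standard monomial} is a finite product $x^ay^b\prod Q_j^{c_j}$ with
$b\leq3$ and all $c_j\leq1$. Standard monomials have distinct values. Define
\[
Q_1=y^4-x^5,\qquad Q_{i+1}=Q_i^2-M_i,
\]
where $M_i$ is the standard monomial in $x,y,Q_1,\dots,Q_{i-1}$ of value
$2\beta_i$. By the theory of key polynomials (\cite[Section 8]{Sp},
\cite[Chapter 2]{FJ}), these data define a rational valuation $\nu$ of $S$:
every series is a convergent linear combination of standard monomials, and its
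value is the least value of a monomial which occurs. The value group is
$\Z[1/2]$, and the values of $\nu$ on $S$ which are less than $\beta_{i+1}$ lie
in $2^{-i}\Z$.

We restrict $\nu$ to the subring
\[
R=\C[[x]]+\C[[x]]\,y^2(x+y)+y^4S .
\]
It is finite over $\C[[x,y^4]]$, hence a complete noetherian local domain of
dimension two, and $S\subset R[y^{-4}]$. As before,
$\Gamma=\nu(R\setminus\{0\})$.

Let $w$ be the monomial valuation with $w(x)=4$ and $w(y)=5$, which we call the
weight. Put $W_i=10\cdot2^i$ and $P_i=Q_1\cdots Q_{i-1}$. The recursion for the
$\beta_i$ gives
\[
\lambda_i:=\nu(x^4yP_i)=21+\beta_1+\dots+\beta_{i-1}=\beta_i+2^{-i}.
\]
The function $\epsilon=\nu-w$ is non-negative, additive on products, and zero on
$x$ and $y$. By induction on $i$,
\begin{equation}\label{init}
\inw Q_i=Q_1^{2^{i-1}},\qquad w(M_i)>2W_i .
\end{equation}
Indeed, the first formula for indices up to $i$ gives $w(Q_i)=W_i$ and
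$w(P_i)=W_i-20$. Hence
$\epsilon(M_i)\leq\epsilon(P_i)=\lambda_i-W_i-1<\epsilon(Q_i)$. This gives the
second formula for $i$, and so the first one for $i+1$.

\begin{lemma}\label{gaps}
Neither $\lambda_i$ nor $\lambda_i+10$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Let $\delta\in\{0,10\}$. The standard monomial of value $\lambda_i+\delta$ is
$M=x^4y^{1+\delta/5}P_i$, of weight $W_i+1+\delta$. Suppose that a standard
monomial $M'$ satisfies $\nu(M')>\nu(M)$ and $w(M')\leq w(M)$. Then
$\epsilon(M')>\epsilon(P_i)$, so $M'$ involves some $Q_j$ with $j\geq i$. Since
$w(M')<W_i+20$, we must have $M'=x^ay^bQ_i$, and then
$\delta<4a+5b\leq\delta+1$. This is impossible, because neither $1$ nor $11$ lies
in $4\N+5\N$.

A series of value $\lambda_i+\delta$ therefore has its $w$-initial form
proportional to $\inw M$, which contains a monomial $x^ay$ or $x^ay^3$. But an
element of $R$ has no term $x^ay$, and each of its terms $x^ay^3$ comes with a
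term $x^{a+1}y^2$ of smaller weight.
\end{proof}

\begin{proposition}\label{pinch}
No Abhyankar semivaluation of $R$ which agrees with $\nu$ on $x$, $y^4$ and
$y^4-x^5$ has its semigroup contained in $\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $\mu$ is one, and extend it to $S\subset R[y^{-4}]$. By (A), its
residue field is $\C$ and its group is finitely generated. We contradict the
latter by constructing, for every $i$, an element $q_i\in R$ with
$\mu(q_i)=\beta_i$ and $\inw q_i=\inw Q_i$. Take $q_1=Q_1$, and suppose that
$q_1,\dots,q_{i-1}$ have been found.

Let $M$ be the monomial $M_{i-1}$ with each $Q_j$ replaced by $q_j$. For a
suitable $c\in\C$, the series $q=q_{i-1}^2-cM$ satisfies
$\mu(q)>2\beta_{i-1}=\beta_i-2^{-i}$. By \eqref{init}, $\inw q=\inw Q_i$.

Put $P=q_1\cdots q_{i-1}$ and $s=W_i/4$, so that $P(x,0)$ has order $s-5$. For
$b=1,2,3$, the coefficient of $y^b$ in a series of weight $W_i$ is divisible by
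$x^{s-b}$. So we can remove from $q$ the terms in $y$, $y^2$ and $y^3$, in this
order, by subtracting $\C[[x]]$-multiples of the series $x^{5-b}y^bP$. These
series have weight $W_i+b$ and $\mu$-value $\lambda_i+b-1$. We obtain $f\in R$
with
\[
\inw f=\inw Q_i,\qquad\mu(f)>\beta_i-2^{-i}.
\]
Now $u=f(x,0)/(x^5P(x,0))$ is a unit of $\C[[x]]$, and
\[
g:=y^2(f+ux^4yP)\equiv\frac{f(x,0)}{x}\,y^2(x+y)\pmod{y^4S},
\]
so $g\in R$. If $\mu(f)\geq\lambda_i$, then either $\mu(f)=\lambda_i$ or
$\mu(g)=\lambda_i+10$. Lemma \ref{gaps} excludes both. Thus $\mu(f)$ is an
element of $\Gamma$ strictly between $\beta_i-2^{-i}$ and $\beta_i+2^{-i}$. It
must be $\beta_i$, and we take $q_i=f$.
\end{proof}

\section{The approximation theorem}

We return to an arbitrary pair $(R,\nu)$ as in the introduction.

\begin{theorem}\label{main}
Let $1\leq e\leq r$. There is a sequence $(\nu_n)_{n\geq1}$ of Abhyankar
semivaluations of $R$, with values in $\Phi_\Q$ and kernels $K_n$, such that:
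\begin{enumerate}
\item $\dim R/K_n=e$ and $K_n\subset m^n$.
\item Given non-zero $x,y\in R$, for large $n$ one has $\nu_n(x)\leq\nu_n(y)$ if
and only if $\nu(x)\leq\nu(y)$.
\item If $e=r$, then for each non-zero $x\in R$ one has $\nu_n(x)=\nu(x)$ for all
$n$ beyond a bound which depends only on $\nu(x)$. In particular, each finitely
generated subsemigroup of $\Gamma$ lies in the semigroup of $\nu_n$ for large
$n$.
\item If $e=r$ and $\nu$ has rank one, then $\nu_n(x)=\nu(x)$ for all
$x\notin m^n$.
\item If $e=1$, the semigroup of each $\nu_n$ is finitely generated.
\end{enumerate}
The residue field of $\nu_n$ is finite over $k$, so $\nu_n$ is rational when $k$
is algebraically closed.
\end{theorem}

\begin{proof}
For each $\gamma\in\Gamma$, choose $x_\gamma\in R$ of value $\gamma$. Let
$E_\gamma$ consist of $x_\gamma$ and of finitely many non-zero generators of the
ideal $\Pp^+_\gamma=\{x\in R\mid\nu(x)>\gamma\}$. Since
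$\Gamma\subset\Phi_\Q$ is countable, there are finite sets
$F_1\subset F_2\subset\cdots$, as in Section \ref{construction}, such that each
$E_\gamma$ lies in some $F_n$. Let $\nu_n$ be given by Proposition \ref{cut} with
$F=F_n$ and $D=n$. Then (1) holds.

Let $x$ have value $\gamma$. As $\nu$ is rational, $x=cx_\gamma+x'$ with
$c\in k^*$ and $x'\in\Pp^+_\gamma$. As soon as $E_\gamma\subset F_n$, the chosen
generators of $\Pp^+_\gamma$ have $\nu_n$-value greater than $\nu_n(x_\gamma)$.
The same is then true of $x'$, so that
\[
\nu_n(x)=\nu_n(x_\gamma).
\]
Assertions (2) and (3) now follow from Proposition \ref{cut}.

If $\nu$ has rank one, (C) gives a $\gamma$ with $\Pp^+_\gamma\subset m^n$. The
ideal $\Pp^+_\gamma$ contains a power of $m$, so it has finite colength, and
only finitely many $\gamma'\in\Gamma$ satisfy $\gamma'\leq\gamma$. We obtain (4)
by including the corresponding sets $E_{\gamma'}$ in $F_n$.

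If $e=1$, the group of $\nu_n$ is cyclic by (A), and every subsemigroup of $\N$
is finitely generated. This gives (5). The last assertion is also part of (A).
\end{proof}

\begin{remark}
The toric algebras of \cite{Te2} survive as subalgebras. Take $e=r$ and non-zero
$\xi_1,\dots,\xi_s\in m$. The relations among their initial forms in
$\operatorname{gr}_\nu R$ are generated by finitely many weighted homogeneous
polynomials $H$, and each relation says that $\nu(H(\xi))>\deg H$. For large $n$
the same inequalities hold for $\nu_n$. We get a graded map
\[
k[\operatorname{in}_\nu\xi_1,\dots,\operatorname{in}_\nu\xi_s]
\longrightarrow\operatorname{gr}_{\nu_n}(R/K_n).
\]
It is injective, because each non-zero homogeneous component of the source is
spanned by a monomial, whose image is not zero. What Section \ref{examples} rules
out in general is surjectivity.
\end{remark}

\begin{remark}\label{compare}
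1) In \cite[Theorem 4.7]{Te2} the threshold for the equality $\nu_n(x)=\nu(x)$
depends only on the $m$-adic order of $x$. Assertion (4) gives this in rank one,
and it is false in higher rank. Indeed, on $\C[[x,y,z]]$, compose the $z$-adic
valuation with the valuation of $\C[[x,y]]$ used in our second example. The
elements $z+Q_i$ all have order one. Their values $(0,\beta_i)$ do not lie in a
finitely generated group, so no Abhyankar semivaluation takes all of them.

\smallskip\noindent
2) The semivaluations of \cite{Te2} are meant to be rational for every $k$. In
characteristic zero this can be arranged, at the cost of using resolution of
singularities. By \cite{Hi}, $R_\nu$ dominates a regular local ring $R_1$,
essentially of finite type over $R$, in which the elements of $F$ are units times
monomials in regular parameters $y_1,\dots,y_d$. Let $G$ now be the group
generated by the $y_j$. Choose $z_1,\dots,z_r\in G_+$ by applying (E) to the
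values of the $y_j$ and to the non-negative values $\nu(f/g)$ with $f,g\in F$.
Let $u_{r+1},\dots,u_d$ be a basis of $G_0$, with residues $c_j\in k$, and put
$z_j=u_j-c_j$ for $j>r$. The localization $R'$ of $R_1[G_0,z_1,\dots,z_r]$ at the
center of $\nu$ has dimension $d$ by (D), and $z_1,\dots,z_d$ generate its
maximal ideal. With this $R'$ we have $T=S$ in the proof of Proposition
\ref{cut}, so $\mu$ is rational.

\smallskip\noindent
3) Two refinements implicit in \cite{Te2} are neither proved nor disproved here.
One is that the $\nu_n$ can be taken with values in $\Phi$ rather than
$\Phi_\Q$. The other is that they can be taken rational when $k$ has positive
characteristic and is not algebraically closed. For function fields over
imperfect fields, the analogous question on rational places is left open in
\cite[Section 1.2]{Ku}.
\end{remark}

\end{document}
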